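\documentclass[a4paper,12pt]{amsart}
\usepackage[centering,total={15cm,24cm}]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{con}[prop]{Construction}
\newtheorem{expl}[prop]{Example}
\newtheorem*{defiintro}{Definition}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\newtheorem*{remintro}{Remark}

\newcommand{\bu}{\mathbf{u}}
\newcommand{\bq}{\boldsymbol{q}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\mo}{m_{\mathrm{out}}}
\newcommand{\lla}{\langle\!\langle}
\newcommand{\rra}{\rangle\!\rangle}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Theta functions and log invariants with many markings]{Theta functions, broken lines and log Gromov-Witten invariants with many markings}
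\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gr\"afnitz expressed the theta functions of a surface with smooth very ample anticanonical divisor by $2$-marked log Gromov-Witten invariants. We prove this formula for the canonical wall structure of a maximal degeneration in every dimension, with no positivity assumption. For surfaces we extend it to all smooth log Calabi-Yau pairs, all genera and any number of markings. The multiplication rule then becomes the dispersionless KP hierarchy, and we use it to reconstruct the invariants from those of a line.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The theta functions of an abelian variety have analogues on the mirror of a log Calabi-Yau pair \cite{GHK}\cite{GHS}. These are sums over broken lines in a wall structure, and their structure constants are punctured Gromov-Witten invariants \cite{GS1}\cite{GS2}. For a surface with smooth very ample anticanonical divisor, Gr\"afnitz \cite{Gra} identified their coefficients at infinity with $2$-marked log Gromov-Witten invariants.

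We remove from this correspondence the assumptions on positivity and dimension, and for surfaces also the restriction to two markings. Throughout, $X$ is a smooth complex projective variety of dimension $n\geq2$ and $D$ is a smooth connected anticanonical divisor. It need not be nef.

\begin{defiintro}
Write $[\gamma]_k$ for a marking of contact order $k>0$ with insertion $\gamma\in H^*(D)$. Let $\langle\cdots\rangle_{g,\beta}$ be the log Gromov-Witten invariant of $(X,D)$ of genus $g$ and class $\beta$, with the given insertions and the class $(-1)^g\lambda_g$. For $n\geq3$ we allow only $g=0$. Put
\[ N_{p,q}(\beta)=\langle[\pt]_p,[1]_q\rangle_{0,\beta}. \]
Fix $\eta\in H^{1,1}(D)$, equal to the point class if $n=2$. We record further markings by variables $\bu=(u_1,u_2,\ldots)$ and set
\begin{align*}
\lla\cdots\rra&=\sum_{g,\beta,r}\frac{\hbar^{2g}t^\beta}{r!}\sum_{k_1,\ldots,k_r}\langle\cdots,[\eta]_{k_1},\ldots,[\eta]_{k_r}\rangle_{g,\beta}\prod_{j=1}^r k_ju_{k_j},\\
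\Theta_q&=x^{-q}+\sum_{p\geq1}p\,\lla[\pt]_p,[1]_q\rra\,x^p,\qquad\Theta_0=1.
\end{align*}
\end{defiintro}

A maximal degeneration of $(X,D)$ (Definition \ref{def:deg}) defines an affine manifold with one unbounded direction $\mo$ and a canonical wall structure on it. Let $\vartheta_q(P)$ be the sum over broken lines with asymptotic exponent $q\mo$ and endpoint $P$, and put $x=z^{-\mo}$.

\begin{thmintro}\label{thm:1}
Consider any maximal degeneration of $(X,D)$. To each finite order, and for $P$ in an unbounded chamber,
\[ \vartheta_q(P)=x^{-q}+\sum_{p\geq1}\sum_\beta pN_{p,q}(\beta)\,t^\beta x^p. \]
\end{thmintro}

The right side is $\Theta_q$ at $\bu=0$ and $\hbar=0$. For surfaces we obtain all of $\Theta_q$ from one explicit wall structure. Let $E\subset\PP^2$ be a smooth cubic and $L$ the class of a line. We set $t^L=1$, since the contact orders determine the degree. Put $\bq=e^{i\hbar}$ and
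\[ \ell_k=\frac{(-1)^{k-1}}{k}\cdot\frac{\hbar}{2\sin(k\hbar/2)}. \]

\begin{thmintro}\label{thm:2}
Let $X$ be obtained from $\PP^2$ by any number $r\geq0$ of blow-ups on $E$, with exceptional classes $C_j$, and put $s_j=t^{-C_j}$. Add to the $\bq$-refined initial walls of $(\PP^2,E)$ one wall coming from infinity, with Hamiltonian
\[ \sum_{k\geq1}\bigl(u_k+\ell_k(s_1^k+\cdots+s_r^k)\bigr)x^{-k}, \]
and scatter (Construction \ref{con:walls}). Then at infinity $\vartheta_q=\Theta_q$.
\end{thmintro}

This covers every surface (Remark \ref{rem:all}). Both theorems rest on the multiplicative structure of the $\Theta_q$. Write $\partial_k=\partial/\partial u_k$.

\begin{thmintro}\label{thm:3}
Write $\Theta_q=x^{-q}+\sum_pc_{p,q}x^p$, with $c_{p,q}=0$ for $p\leq0$. In every dimension
\begin{equation}\label{eq:mult}
\Theta_p\cdot\Theta_q=\Theta_{p+q}+\sum_{r\geq0}(c_{p-r,q}+c_{q-r,p})\,\Theta_r.
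\end{equation}
For a surface there is a series $F$ with $c_{p,q}=q\,\partial_p\partial_qF$, and it satisfies the dispersionless KP hierarchy
\begin{equation}\label{eq:hirota}
\exp\Bigl(-\sum_{p,q\geq1}\partial_p\partial_qF\,x^py^q\Bigr)=1-\sum_{p,q\geq1}\partial_1\partial_{p+q-1}F\,x^py^q.
\end{equation}
For $\PP^2$, this equation and the fact that a curve of degree $d$ has no point of multiplicity greater than $d$ determine all $\Theta_q$ from the degree one part $2\cos(\hbar/2)$ of $c_{2,1}$.
\end{thmintro}

The relations in \cite{Gra} need one invariant of each degree as input, whereas here the line suffices. The first equation of the hierarchy is a quadratic relation among $\bq$-refined curve counts (Corollary \ref{cor:rec}).

The idea of the proofs is the following. The holomorphic volume form of $D$ is a residue, so its pushforward to $X$ vanishes. It becomes nonzero on the bubble of the degeneration to the normal cone, and the resulting identity is \eqref{eq:mult}. A system of series with this multiplication rule is determined by its structure constants with $r=0$. These are ordinary log invariants, which gives Theorem \ref{thm:1}. For Theorem \ref{thm:2} we show that the tropical counts have the properties that characterize the invariants in Theorem \ref{thm:3}.

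\begin{remintro}
At $\bu=0$ and $\hbar=0$ the rule \eqref{eq:mult} is known in every dimension. Wang \cite{Wan} computed the punctured structure constants. You \cite{You1} took the right side of Theorem \ref{thm:1} as a definition, derived \eqref{eq:mult} from WDVV and computed $\Theta_1$ for nef $D$; see \cite{You2} for other $D$. Johnston \cite{Joh} defined such expansions for all log Calabi-Yau pairs and compared them with broken lines when the pair has maximal boundary. Theorem \ref{thm:1} adds the identification with the broken lines of a degeneration. Given Proposition \ref{prop:parallel}, it could also be deduced from \cite{Wan}. Together with \cite{You1} it gives, for toric Fano manifolds, the conjecture of \cite{GRZ} that the broken line expansion of $\vartheta_1$ at infinity is the open mirror map. For $n\geq3$ we do not compare the canonical wall structure with the algorithmic one of a toric degeneration.
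\end{remintro}

\begin{remintro}
For surfaces with very ample $D$ and $\bu=0$, the higher genus correspondence and multiplication rule are in \cite{Gra}\cite{GRZ}. Some non-Fano surfaces are treated in \cite{BGL}. Deforming a wall structure by point conditions goes back to Gross \cite{Gro}. The relation between the volume forms at two contact points appears in work of Voisin \cite{Voi}, and the link between Faber polynomials and dispersionless hierarchies is explained in \cite{Teo}. A different all-genus recursion, for other pairs, is due to Bousseau and Wu \cite{BW}.
\end{remintro}

\section{Maximal degenerations and wall structures}

\begin{defi}\label{def:deg}
A \emph{maximal degeneration} of $(X,D)$ is a projective morphism $\pi:\mathfrak X\to S$ from a smooth variety to a smooth pointed affine curve $(S,0)$, together with a prime divisor $\mathfrak D$, such that $\Delta=\mathfrak D+\pi^{-1}(0)_{\mathrm{red}}$ has simple normal crossings, $\pi$ is log smooth, $(X,D)$ is a fiber of $(\mathfrak X,\mathfrak D)$ away from $0$, and the assumptions of \cite{GS2}, \S1.1, hold.
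\end{defi}

These assumptions are as follows. Intersections of components of $\Delta$ are connected, and $K_{\mathfrak X}+\Delta\equiv\sum a_i\Delta_i$ with $a_i\geq0$. Call a stratum good if it lies only on components with $a_i=0$. There is a good point, good curves meet only good components, good strata of higher dimension have connected good boundary, and $\pi$ has geometrically connected fibers on good strata. By \cite{GS2}, \S1.2, this holds for suitable resolutions of log Calabi-Yau minimal models whose boundary is connected and has a zero-dimensional stratum.

\begin{expl}
Let $X$ be toric with $-K_X$ nef. Let $f_0$ be the equation of the toric boundary and $f$ a general anticanonical section. Take $\{f_0+\tau f=0\}\subset X\times\mathbb A^1$ and blow up the toric divisors of $X\times\{0\}$ one after another. Each blow-up is crepant and removes one factor from the local equation $x_1\cdots x_k+\tau f$. After shrinking the base and blowing up strata if necessary, we get a maximal degeneration. Blowing up a general sufficiently ample divisor of $\mathfrak D$ gives one with $D$ not nef.
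\end{expl}

The good strata define a cone complex, on which $\pi$ induces a function $\pi_{\mathrm{trop}}$. Its zero set is the ray of $\mathfrak D$, with primitive generator $\mo$. Put $B=\pi_{\mathrm{trop}}^{-1}(1)$. Each cell of $B$ is a simplex or the product of a simplex with $\mathbb R_{\geq0}\mo$. Let $h:B\to\mathbb R_{\geq0}$ be the coordinate along $\mo$.

Let $Q$ be a monoid of curve classes of $\mathfrak X$ as in \cite{GS2}, with maximal monomial ideal $\mathfrak m$. We work over $A=\mathbb C[Q]/\mathfrak m^{K+1}$, and we write $t^\beta$ also for the image in $A$ of a class of $X$.

\begin{prop}[\cite{GS2}, Theorems B and C, \cite{GHS}, \S3]\label{prop:GS}
Over $A$ the canonical wall structure has the following properties.
\begin{enumerate}
\item It has finitely many walls. Each is a polyhedron of codimension one in a maximal cell. Its function is $1$ modulo $\mathfrak m$ and has exponents tangent to the wall. The kinks along cells of codimension one lie in $\mathfrak m$.
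\item The sum $\vartheta_q(P)$ depends only on the chamber of the general point $P$.
\item We have $\vartheta_p\vartheta_q=\sum_{r\geq0}\alpha_{p,q}^r\vartheta_r$, where $\vartheta_0=1$ and $\alpha_{p,q}^r$ is the structure constant of \cite{GS1} for $(\mathfrak X,\Delta)$.
\end{enumerate}
\end{prop}

The cited results concern the whole cone complex. Since $\pi^{-1}(0)$ has degree zero on complete curves, $\pi_{\mathrm{trop}}$ is affine, vanishes on wall exponents and grades the theta ring. This allows the restriction to $B$ and to multiples of $\mo$.

Write $\tau_a(\xi)$ for an interior marking with insertion $\psi^a\,\mathrm{ev}^*\xi$.

\begin{lem}\label{lem:alpha}
We have $\alpha_{p,q}^0=\sum_\beta\langle\tau_0(\pt),[1]_p,[1]_q\rangle_{0,\beta}\,t^\beta$.
\end{lem}

\begin{proof}
For $r=0$ there is no puncture. By definition $\alpha^0_{p,q}$ counts genus zero stable log maps to $\mathfrak X$ whose third marking is sent to a fixed interior point. Choose this point in $X$. Since $S$ is affine, all these maps factor through $X$. The log tangent bundle of $\mathfrak X$ along $X$ is an extension of $\mathcal O_X$ by $T_X(-\log D)$. After twisting down by the third marking, the trivial factor has no cohomology in genus zero. So the obstruction theories of $\mathfrak X$ and $X$ with the point condition agree.
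\end{proof}

\section{Broken lines}

A broken line is a piecewise straight path whose segments carry monomials $az^m$ and travel in direction $-m$. For $\vartheta_q$ it comes from infinity with $x^{-q}$. Whenever it crosses a wall or a cell of codimension one, it continues with a term of the transport of its monomial. The function $\vartheta_q(P)$ is the sum of the last monomials. The next statement extends \cite{GRZ}, Proposition 3.5, to any dimension.

\begin{prop}\label{prop:parallel}
If $P$ lies in an unbounded chamber, then $\vartheta_q(P)\in x^{-q}+xA[x]$.
\end{prop}

\begin{proof}
Cut a broken line at the points where it bends or changes its maximal cell. At each cut its coefficient is multiplied by an element of $\mathfrak m$. So it has at most $K+1$ segments, and their exponents lie in a finite set independent of $P$. Cells are bounded in all directions other than $\mo$. Hence there is a constant $C$ such that $h$ varies by at most $C$ on each segment not parallel to $\mo$.

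Choose $R>0$ such that all walls and codimension one cells meeting $\{h\geq R\}$ are unbounded, and therefore tangent to $\mo$. A segment parallel to $\mo$ cannot cross them, so any cut at an end of such a segment lies in $\{h<R\}$.

By Proposition \ref{prop:GS}(2) we may assume $h(P)>R+KC$. The broken line without cuts contributes $x^{-q}$. For any other, consider the last segment parallel to $\mo$, which exists because the first segment is parallel. If it ended in a cut, we would have $h(P)<R+KC$. So it ends in $P$ and starts in $\{h<R\}$. It therefore travels outwards and carries a positive power of $x$.
\end{proof}

\section{The degeneration formula}

By \cite{AMW} we may compute with relative stable maps and use the degeneration formula \cite{Li}. It is a sum over connected bipartite graphs, weighted by the inverse number of automorphisms, in which an edge of weight $w$ contributes $w$ times the diagonal of $D$. The class $\lambda_g$ vanishes if the graph has a cycle, and otherwise splits over the vertices. So only trees contribute.

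All pairs below have trivial log canonical class. With $k$ markings, the product of $(-1)^g\lambda_g$ and the virtual class therefore has dimension
\begin{equation}\label{eq:dim} n-3+k. \end{equation}

Let $\omega\in H^{n-1,0}(D)$ be the residue of the log volume form of $(X,D)$. Let $\omega^\vee$ be the multiple of $\bar\omega$ with $\omega^\vee\omega=\pt$. For the inclusion $\iota:D\to X$, the residue exact sequence gives $\iota_*\omega=0$, and by conjugation
\begin{equation}\label{eq:van} \iota_*\omega^\vee=0. \end{equation}

\subsection{The bubble}

The degeneration to the normal cone of $D$ has central fiber $X\cup_{D_0}Y$, where $Y$ is a $\PP^1$-bundle over $D$ with disjoint sections $D_0$ and $D_\infty$. The divisor $D$ specializes to $D_\infty$. Invariants of $Y$ are taken relative to both sections. A \emph{cylinder} is a genus zero cover of a fiber with one marking on each section and no other marking. Together with its edge it acts as the identity on insertions. The following lemma is standard.

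\begin{lem}\label{lem:tube}
A connected invariant of $Y$ with at least one marking, and without interior markings, vanishes unless it is a cylinder.
\end{lem}

\begin{proof}
Let $k$ be the number of markings and $e$ the degree of the image in $D$ for some polarization. The number $\kappa=2g-2+k+2e$ is nonnegative, vanishes only for cylinders, and is additive under gluing. Let $I$ be an invariant with $\kappa>0$, and degenerate $Y$ to $Y\cup Y$. By induction on $\kappa$, graphs with two or more vertices that are not cylinders contribute zero. Two graphs remain, and each contributes $I$. So $I=2I$.
\end{proof}

\begin{lem}\label{lem:vertex}
Let $\xi\in\{\pt,\omega^\vee\}$. Consider a connected invariant of $Y$ with relative insertions $\gamma_j$ and one interior marking, which carries $\psi^a$ and the pushforward of $\xi$ from $D_\infty$. It vanishes unless $g=0$, the class is a multiple of a fiber, and $\xi\prod\gamma_j\neq0$. If moreover there are $a+2$ relative markings and $\xi\prod\gamma_j=c\cdot\pt$, then it equals $c$.
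\end{lem}

\begin{proof}
Suppose the projection of the curve to $D$ is not constant. If $n=2$, the pullback of $\omega$ is a nowhere vanishing section of the Hodge bundle, so $\lambda_g=0$. If $n\geq3$, the projection of the interior marking lies on a rational curve. Since $D$ is not uniruled, this evaluation map factors through a closed subset $Z$ with $\dim Z<n-1$. We have $F^{n-1}H^{n-1}(Z)=0$ by \cite{Del}, Th\'eor\`eme 8.2.4. So $\omega$, $\bar\omega$ and $\xi$ restrict to zero on $Z$.

For a fiber class all insertions from $D$ are pulled back along a single map, so only their product matters. If $n=2$, the virtual class contains the factor $e(\mathbb E^\vee\otimes T_D)=(-1)^g\lambda_g$ (\cite{MP}, \S1), and $\lambda_g^2=0$ for $g>0$. In genus zero the point class restricts the integral to one fiber, where it equals $\int_{\overline M_{0,a+3}}\psi^a=1$.
\end{proof}

\subsection{Products of generating series}

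Consider a vertex on $X$ with one edge and some markings, whose insertions are $\eta$, $1$ or $\omega$. Call the markings of the last two kinds \emph{special}. The \emph{output} of the vertex is the class on $D$ obtained by pushing forward along the evaluation map of the edge.

\begin{lem}\label{lem:hodge}
The output has type $(1,1)$ if there is no special marking. It is a multiple of $\gamma$ if there is exactly one, with insertion $\gamma$. Otherwise it is zero.
\end{lem}

\begin{proof}
With $k$ markings besides the edge, \eqref{eq:dim} gives an algebraic cycle of dimension $n-2+k$ on $D^{k+1}$. So insertions of Hodge types $(a_j,b_j)$ give an output of type $(1+\sum(a_j-1),\,1+\sum(b_j-1))$. The second entry is one minus the number of special markings. Finally, $H^{0,0}(D)$ and $H^{n-1,0}(D)$ are one-dimensional.
\end{proof}

For $\gamma\in\{1,\omega\}$, sum the outputs of all vertices with edge weight $p$ and one special marking $[\gamma]_q$, with the same weights as in $\lla\cdots\rra$. Write the result as $o^\gamma_{p,q}\gamma$ and put $\Theta^\gamma_q=x^{-q}+\sum_{p\geq1}p\,o^\gamma_{p,q}x^p$. Then $\Theta_q^1=\Theta_q$. We write $[x^k]f$ for the coefficient of $x^k$ in $f$.

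\begin{prop}\label{prop:key}
Let $(\xi,\gamma)$ be $(\pt,1)$ or $(\omega^\vee,\omega)$, and let $a\in\{0,1\}$. Then
\[ \lla\tau_a(\iota_*\xi),[\gamma]_{q_0},[1]_{q_1},\ldots,[1]_{q_{a+1}}\rra=[x^0]\,\Theta^\gamma_{q_0}\Theta_{q_1}\cdots\Theta_{q_{a+1}}. \]
\end{prop}

\begin{proof}
Degenerate to the normal cone, and extend $\iota_*\xi$ by pushing forward from the strict transform of $D\times\mathbb A^1$. The interior marking then lies on a vertex $V$ on $Y$. By Lemma \ref{lem:tube} all other vertices on $Y$ are cylinders, and we absorb them into their neighbours. The tree becomes a star with center $V$.

By Lemma \ref{lem:hodge}, each of the $a+2$ special markings lies on $V$ or on a neighbour of its own. Together with $\xi$ they give a class of top degree on $D$. By Lemma \ref{lem:vertex} no further class of type $(1,1)$ can occur at $V$. So $V$ has no marking with insertion $\eta$ and no neighbour without special marking. It has exactly $a+2$ relative markings, genus zero and a fiber class.

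A special marking of order $q$ on $V$ corresponds to the term $x^{-q}$ of its series. One on a neighbour with edge weight $p$ corresponds to the term with $x^p$, whose factor $p$ is the weight of the edge. A fiber class with these contact orders exists exactly if the exponents add up to zero, and then $V$ contributes $1$. The edges at $V$ are distinguished by the special markings, so there are no automorphisms.
\end{proof}

\subsection{Blow-ups of surfaces}

Let $n=2$, and let $\hat X$ be the blow-up at a point $y\in D$, with exceptional curve $C$ and with the strict transform of $D$ as boundary. Put $s=t^{-C}$ and $\ell(s)=(\ell_ks^k)_{k\geq1}$. For $\bu=0$ the following formula is in \cite{GRZ}.

\begin{prop}\label{prop:blowup}
We have $\lla[1]_q\rra^{\hat X}(\bu)=\lla[1]_q\rra^X(\bu+\ell(s))+\ell_qs^{-q}$. In particular $\Theta_q^{\hat X}(\bu)=\Theta_q^X(\bu+\ell(s))$.
\end{prop}

\begin{proof}
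In the degeneration to the normal cone blow up the section given by $y$. The central fiber is $X\cup\hat Y$, and the fiber of $\hat Y$ over $y$ is a union $C'\cup C$ of two $(-1)$-curves, where $C'$ meets $D_0$. As in Lemma \ref{lem:vertex}, a contributing vertex on $\hat Y$ has constant projection to $D$. Let $aC'+bC$ be its class and $k$ its number of markings. Its cycle on $D^k$ has dimension $k-1$.

If $a=b$, this cycle is supported on the small diagonal, so $k=2$. Its multiplicity can be computed away from $y$, where $\hat Y=Y$. By Lemma \ref{lem:tube} the vertex is a cylinder. If $a\neq b$, the cycle is supported on a point, so $k=1$. The vertex is then a $w$-fold cover of $C'$ or $C$, and it contributes $\ell_w$ by \cite{BP}, Theorem 5.1; see \cite{Bou}, \S5.

A cover of $C$ has no edge and gives the term $\ell_qs^{-q}$. Every other graph has one vertex on $X$, with cylinders and covers of $C'$ attached. Each such cover inserts $w\ell_ws^w[\pt]_w$, which is the stated shift of $\bu$. The second claim follows from $\partial_p\lla[1]_q\rra=p\lla[\pt]_p,[1]_q\rra$.
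\end{proof}

\begin{rem}\label{rem:all}
A surface with smooth connected anticanonical divisor is rational. By adjunction its smooth rational curves have self-intersection at least $-2$, and its $(-1)$-curves meet $D$ once. So it arises from $\PP^2$, $\mathbb F_0$ or $\mathbb F_2$ by blow-ups on the boundary. One such blow-up turns $\mathbb F_0$ or $\mathbb F_2$ into a blow-up of $\PP^2$, and by Proposition \ref{prop:blowup} the original series is recovered at $s=0$.
\end{rem}

\section{Theta functions}

The next lemma is the classical relation between Faber polynomials and Grunsky coefficients.

\begin{lem}\label{lem:faber}
Let $\theta_0=1$ and $\theta_q=x^{-q}+\sum_{p\geq1}c_{p,q}x^p$ be series over a $\mathbb Q$-algebra whose span is closed under multiplication. Then they satisfy \eqref{eq:mult}, the quotient $c_{p,q}/q$ is symmetric in $p$ and $q$, and
\[ \exp\Bigl(-\sum_{p,q\geq1}\frac{c_{p,q}}{q}x^py^q\Bigr)=1-\sum_{p,q\geq1}c_{p+q-1,1}x^py^q. \]
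\end{lem}

\begin{proof}
An element of the span is determined by its terms $x^{-r}$ with $r\geq0$. Computing these for $\theta_p\theta_q$ gives \eqref{eq:mult}. Let $\Gamma(x,y)$ be the logarithm of the right side of the last formula. It is symmetric, it is divisible by $xy$, and
\[ \log\bigl(y\theta_1(y)-y\theta_1(x)\bigr)=\log(1-y/x)+\Gamma(x,y). \]
The coefficient of $y^q$ on the left is a polynomial in $\theta_1(x)$, so it lies in the span. On the right it is $-x^{-q}/q+O(x)$. Hence it equals $-\theta_q(x)/q$, which means $\Gamma=-\sum c_{p,q}x^py^q/q$.
\end{proof}

\begin{thm}[First part of Theorem \ref{thm:3}]\label{thm:closed}
The span of the $\Theta_q$ is closed under multiplication. Hence \eqref{eq:mult} holds.
\end{thm}

\begin{proof}
By \eqref{eq:van} and Proposition \ref{prop:key}, the functional $f\mapsto[x^0]\,\Theta_k^\omega f$ vanishes on all $\Theta_r$ with $r\geq1$ and on all products of two of them. It also vanishes on $1$. Subtract from $\Theta_p\Theta_q$ a combination of the $\Theta_r$ such that the difference $f$ contains only positive powers of $x$. Then $0=[x^0]\,\Theta^\omega_kf=[x^k]f$ for all $k\geq1$, so $f=0$.
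\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Let $c_{p,q}\in A$ be the coefficients of $\Theta_q$ at $\bu=0$ and $\hbar=0$. By Proposition \ref{prop:parallel} we can write $\vartheta_q(P)=x^{-q}+\sum_{p\geq1} c'_{p,q}x^p$. Lemma \ref{lem:faber} applies to both systems, by Theorem \ref{thm:closed} and Proposition \ref{prop:GS}(3). It gives
\[ [x^0]\,\Theta_p\Theta_q=c_{p,q}+c_{q,p}=\frac{p+q}{q}\,c_{p,q},\qquad\alpha^0_{p,q}=\frac{p+q}{q}\,c'_{p,q}. \]
The two left sides agree by Lemma \ref{lem:alpha} and Proposition \ref{prop:key} with $\xi=\pt$ and $a=0$.
\end{proof}

\section{Higher genus invariants and reconstruction}

From now on $n=2$. We have $c_{p,q}=\partial_p\lla[1]_q\rra$, and $c_{p,q}/q$ is symmetric by Lemma \ref{lem:faber}. So there is a unique series $F$ with $F|_{\bu=0}=0$ and
\[ q\,\partial_qF=\lla[1]_q\rra\quad\text{for all }q. \]
The last formula of Lemma \ref{lem:faber} is then \eqref{eq:hirota}. This is the dispersionless Hirota equation for $-F$ in the times $u_k/k$. Put $\deg u_k=k$.

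\begin{thm}[Last part of Theorem \ref{thm:3}]\label{thm:unique}
For $(\PP^2,E)$ we have $F=\sum_{d\geq1}F_d$, with $F_d\in\mathbb C[[\hbar]][\bu]$ homogeneous of degree $3d$, and:
\begin{enumerate}
\item[(a)] $F$ satisfies \eqref{eq:hirota};
\item[(b)] $(\partial_qF_d)(\bu+\ell(s))$ has degree at most $d$ in $s$, for all $q$ and $d$;
\item[(c)] $\partial_1\partial_2F_1=2\cos(\hbar/2)$.
\end{enumerate}
Any two series with these properties have the same second derivatives.
\end{thm}

Define polynomials $e_j(z)$ by $\sum_je_js^j=\exp\bigl(z\sum_{k\geq1}(-1)^{k-1}s^k/k^2\bigr)$.

\begin{lem}\label{lem:span}
Let $d\geq2$. The polynomials $z^ie_j$ with $i\geq1$, $j>d$ and $i+j\leq3d$ span the multiples of $z^2$ of degree at most $3d$.
\end{lem}

\begin{proof}
Write $e_j=zf_j$, so that $\deg f_j=j-1$. Put $j=d+1$. We first find $k$ with $j<k\leq2d$ such that $f_j$ and $f_k$ are coprime. For $d=2$, the polynomials $f_3$ and $f_4$ are proportional to $6z^2-9z+4$ and $12z^3-36z^2+41z-18$. Division leaves the remainder $6(z-1)$, and $f_3(1)\neq0$.

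For $d\geq3$, Bertrand's postulate gives a prime $k$ with $d+1<k<2d$. The polynomial $k^2f_k$ has constant term $\pm1$ and leading coefficient $k^2/k!$, and its other coefficients have $k$-adic valuation at least $2$. By Eisenstein's criterion for the reversed polynomial, $f_k$ is irreducible over $\mathbb Q$. So it is coprime to $f_j$.

Now write any $f$ of degree at most $3d-2$ as $af_j+bf_k$ with $\deg a\leq k-2$. Then $\deg(af_j)\leq j+k-3\leq3d-2$, and the same bound follows for $bf_k$. Multiplying by $z^2$ gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
Homogeneity holds because the contact orders add up to $3d$. The class $dL-jC$ is not effective for $j>d$, since $L-C$ is nef. So (b) follows from Proposition \ref{prop:blowup}. For $d=q=1$ the coefficient of $s^2$ gives
\begin{equation}\label{eq:line}
\ell_2\,\partial_1\partial_2F_1+\tfrac12\ell_1^2\,\partial_1^3F_1=0.
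\end{equation}
The class $L-C_1-C_2$ is that of a $(-1)$-curve. Applying Proposition \ref{prop:blowup} to its contraction, and to the contraction of $C_1$ and $C_2$, gives $\ell_1=\ell_1^2\,\partial_1^3F_1$. With \eqref{eq:line} this is (c).

Let $F$ and $F'$ be two solutions, and let $d$ be minimal such that $F_d-F_d'$ is not linear. By (c) and \eqref{eq:line} we have $d\geq2$. Drop the linear term of $F_d-F'_d$, and let $\Phi$ be the coefficient of the lowest power of $\hbar$ that remains. By (a), the difference $\partial_p\partial_qF_d-\partial_1\partial_{p+q-1}F_d$ is a polynomial in second derivatives of $F_1,\ldots,F_{d-1}$. Hence $\partial_p\partial_q\Phi=\partial_1\partial_{p+q-1}\Phi$. For $p_1+\cdots+p_r=3d$ the number $\partial_{p_1}\cdots\partial_{p_r}\Phi$ therefore depends only on $r$. Call it $\Lambda(z^r)$ and extend $\Lambda$ linearly.

The shift in (b) is the operator $\exp(\sum\ell_ks^k\partial_k)$, and $\ell_k=(-1)^{k-1}/k^2$ at $\hbar=0$. Given $i,j$ as in Lemma \ref{lem:span}, choose positive integers with $p_1+\cdots+p_i=3d-j$. The coefficient of $s^j$ in $(\partial_{p_1}\cdots\partial_{p_i}\Phi)(\ell(s))$ at $\hbar=0$ is $\Lambda(z^ie_j)$. It vanishes by (b). So $\Lambda(z^r)=0$ for $2\leq r\leq3d$, and $\Phi=0$, a contradiction.
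\end{proof}

\section{Tropical correspondence}

\subsection{The refined wall structure}

Let $v_1=(1,0)$, $v_2=(0,1)$, $v_3=(-1,-1)$, with indices modulo $3$, and put $\delta_i=(v_i+v_{i+1})/2$. Remove from $\mathbb R^2$ the cones $\delta_i+\mathbb R_{>0}v_i+\mathbb R_{>0}v_{i+1}$. Glue the two sides of each by the shear that fixes the line through $v_i$ and $v_{i+1}$ and takes the direction $v_i$ to $v_{i+1}$. The result is the affine manifold $B$ of $(\PP^2,E)$ from \cite{CPS}\cite{Gra}, with singular points $\delta_i$. Outside the triangle spanned by the $v_i$, these three directions glue to $\mo$.

A \emph{monomial} is an expression $az^m$, where $m$ is an integral tangent vector and $a$ is a monomial in $\bu$ with coefficient in $\mathbb C[[\hbar]]$. It travels in direction $-m$, and its \emph{degree} is $\mu=\deg a$. Products are given by $z^mz^{m'}=\bq^{m\wedge m'/2}z^{m+m'}$. A \emph{wall} is a segment or ray with a Hamiltonian $H=\sum a_jz^{m_j}$ whose monomials travel along it. Crossing it acts by conjugation with $\exp(\pm H/i\hbar)$. The sign is such that a monomial traveling across the wall is transformed by
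\begin{equation}\label{eq:cross}
z^m\mapsto z^m\exp\Bigl(\sum_ja_j\frac{2\sin(\hbar|m\wedge m_j|/2)}{\hbar}z^{m_j}\Bigr),
\end{equation}
where the right side is expanded commutatively. If $H=\sum_k\ell_kw^k$ for a monomial $w$ with exponent $m_0$, the exponential in \eqref{eq:cross} is the polynomial
\begin{equation}\label{eq:dilog}
\prod_{j=1}^c\bigl(1+\bq^{j-(c+1)/2}w\bigr),\qquad c=|m\wedge m_0|.
\end{equation}

\begin{con}\label{con:walls}
Choose small $\epsilon,\epsilon'>0$ such that $1,\epsilon,\epsilon'$ are linearly independent over $\mathbb Q$. Put $O=(\epsilon',\epsilon)$ and $T_i=O+\mathbb R_{\geq0}v_i$. There are two kinds of initial walls.
\begin{enumerate}
\item Each $\delta_i$ emits two rays with $H=\sum\ell_kw^k$, where $w=z^{\pm(v_i-v_{i+1})}$. Since \eqref{eq:dilog} is palindromic, passing on either side of $\delta_i$ gives the same map.
\item A line with $H=\sum u_kx^{-k}$ comes from infinity along $T_1$ and continues straight beyond $O$.
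\end{enumerate}
A \emph{joint} is a point where non-parallel walls meet. There we define the outgoing walls by requiring that the ordered product of the $\exp(\pm H/i\hbar)$ around the joint is $1$, with opposite signs for incoming and outgoing walls. If the incoming exponents lie in a strictly convex cone, there is a unique solution with exponents in that cone \cite{KS}. Its monomials are multiples of products of incoming ones.
\end{con}

The tropical line $T=T_1\cup T_2\cup T_3$ cuts $B$ into regions $U_i\ni\delta_i$. Let $\phi_i$ be the linear form with $\phi_i(v_i)=\phi_i(v_{i+1})=1$. It is invariant under the shear at $\delta_i$. Define the \emph{order} of a monomial in $U_i$ to be $\mu-\phi_i(m)$. It is additive, and it grows by $3|m\wedge v_j|$ when the monomial crosses $T_j$. The initial monomials start with order zero, and $u_kx^{-k}$ has order $3k$ after passing $O$. So all orders are nonnegative multiples of $3$.

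The \emph{size} of a monomial is the sum of its degree and its order. The walls of size zero are the segments of the initial rays from $\delta_i$ to $T$. We call them \emph{slabs}.

\begin{lem}\label{lem:finite}
Construction \ref{con:walls} is well defined. For each $K$, the monomials of positive size at most $K$ are finite in number and lie on finitely many segments and rays. Only slabs meet the $\delta_i$. At a joint on a slab or on $T_1$, all other walls cross that wall in the same direction.
\end{lem}

\begin{proof}
We argue by induction on the size. Every monomial on a wall satisfies
\begin{equation}\label{eq:moment} m\wedge P\in\mu\epsilon+\mathbb Q \end{equation}
at all points $P$ of the wall. Indeed, this holds initially, is invariant under the shears, and is additive at joints. So walls of positive degree avoid rational points. The walls of degree zero are those of \cite{Gra}. Apart from the sides of the triangle they lie outside it, since the convex function $\max_i\phi_i$ increases along them. Hence only slabs meet the $\delta_i$.

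By \eqref{eq:moment} a joint has the form $P=P_0+\epsilon P_1$ with $P_0,P_1$ rational, and $\mu=m\wedge P_1$ for all monomials there. In particular $T_2\cup T_3$ contains no joint. If $P_1=0$ and $P\in U_i$, the exponents of positive size lie in the open half-plane $\phi_i<0$. If $P_1\neq0$, those of positive degree lie in the open half-plane $m\wedge P_1>0$. In both cases the remaining walls run in a single direction along the boundary of the half-plane. This gives the strictly convex cone and the claim about slabs.

If $P\in T_1$, then $P_1=(a,1)$. A monomial with exponent $(m_1,m_2)$ arriving from $U_1$ has $m_2>0$ and order $-(a+1)m_2$. One arriving from $U_3$ has $m_2<0$ and order $(2-a)m_2$. Orders are nonnegative, so these cases exclude each other.

Consequently a joint on a slab or on $T_1$ leaves that wall unchanged, and the product of the other outgoing walls is obtained from the product of the incoming ones by \eqref{eq:cross}. At a slab each monomial produces finitely many, by \eqref{eq:dilog}. Now a monomial of size $K$ is initial, or arises from monomials of smaller size at a joint or on $T$, or arises from one of size $K$ at a slab. A slab lies in a level set of $\phi_i$ and does not change $\phi_i(m)$. So the last case cannot occur twice in succession, and finiteness follows.
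\end{proof}

Sizes never decrease. So near any smooth point of $B$, the terms of size at most $K$ agree with those of a consistent diagram in the plane with at most one joint. All statements below are read up to an arbitrary finite size.

\subsection{Broken line calculations}

A broken line starts with $x^{-q}$ and picks a term of \eqref{eq:cross} at each wall. We add $q$ to the order and the size of its monomials, so that both start at zero. As in Lemma \ref{lem:finite}, finitely many broken lines of bounded size end in a general point $P$. Their sum is $\vartheta_q(P)$.

\begin{lem}\label{lem:consistent}
The sums $\vartheta_q(P)$ are constant on chambers and transform by wall crossing. In all unbounded chambers they equal one series $x^{-q}+\sum_{p\geq1}c'_{p,q}x^p$.
\end{lem}

\begin{proof}
For a consistent diagram in the plane with one joint, the first claim is proved in \cite{CPS}, \S4, and in refined form in \cite{Man}. We pass to $B$ by the argument of \cite{GHS}, \S3. Terms whose exponent is transverse to a wall transform correctly by the definition of broken lines. It remains to move $P$ transversally to the last segment. A broken line moves along with $P$ until it runs into joints or singular points. Group the broken lines just before and after this moment by their monomials outside small discs around these points. In each group the total coefficient is a fixed multiple of a product of local factors, one for each disc. At a joint the factor is the same before and after by the planar case. At $\delta_i$ it is the same because both sides give the same map.

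The proof of Proposition \ref{prop:parallel} now applies, with the $U_i$ as cells and with the number of cuts bounded in terms of the size. The walls between unbounded chambers are parallel to $\mo$, so they fix $x$.
\end{proof}

An unbounded wall of bounded size is parallel to $\mo$, since otherwise it would cross $T$ infinitely often. Let $\sum_{p\geq1}M_px^p$ be the sum of the Hamiltonians of all such walls that go out to infinity. The next lemma is the tropical counterpart of the relation used in Theorem \ref{thm:closed}.

\begin{lem}\label{lem:flux}
Let $f$ be a theta function or a product of two. Then at infinity
\[ [x^k]f=\sum_{p\geq1}\partial_kM_p\cdot[x^{-p}]f\qquad\text{for all }k\geq1. \]
\end{lem}

\begin{proof}
Let $\Tr$ denote the coefficient of $z^0$. It vanishes on commutators and is preserved by wall crossing. For a wall segment $e$ with Hamiltonian $H_e$ put $J_e=\Tr(f\,\partial_kH_e)$, where $f$ is evaluated on either side of $e$. Consider the coefficient in $J_e$ of a fixed monomial in $\bu$. Orders are nonnegative and additive, so only terms of bounded size contribute to it. Hence only finitely many segments matter.

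At a joint, apply $\partial_k$ to the relation $\prod\exp(\pm H_e/i\hbar)=1$. The result says that the sum of the $\pm\partial_kH_e$, transported to one chamber, is zero. Multiply by $f$ and apply $\Tr$. By Lemma \ref{lem:consistent}, the sum of the $J_e$ over incoming segments equals the sum over outgoing ones. Slabs have $J_e=0$, so the singular points are not sources. Therefore the total flow from infinity equals the total flow to infinity. The former is $\Tr(fx^{-k})$ and the latter is $\sum_p\partial_kM_p\Tr(fx^p)$.
\end{proof}

\begin{lem}\label{lem:bound}
The part of $M_q$ of degree $3d-q$ has degree at most $d$ in $s$ after the substitution $\bu\mapsto\bu+\ell(s)$.
\end{lem}

\begin{proof}
Put $\deg s=1$. By uniqueness, scattering commutes with the substitution. Call a monomial \emph{admissible} if its order is at least three times its exponent of $s$. We claim that all monomials on walls outside $T_1$ are admissible. This holds on the slabs, and on the incoming line just after $O$. It is preserved by traveling and by taking products, hence at joints outside $T_1$.

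At a joint on $T_1$ we use the description in the proof of Lemma \ref{lem:finite}. A monomial with $|m\wedge v_1|=c$ is multiplied by a series of order zero that does not involve $s$, and by \eqref{eq:dilog} with $w=sz^{v_1}$. So its exponent of $s$ grows by at most $c$, while its order grows by $3c$. This proves the claim. The monomials in the statement, multiplied by $x^q$, have order $3d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
First let $X=\PP^2$. Subtract from $\vartheta_p\vartheta_q$ a combination of theta functions such that only positive powers of $x$ remain at infinity. By Lemma \ref{lem:flux} the difference is zero there. So Lemma \ref{lem:faber} applies. Lemma \ref{lem:flux} for $f=\vartheta_q$ gives $c'_{k,q}=\partial_kM_q$. Hence there is a series $F'$ without constant term such that $q\,\partial_qF'=M_q$, and it satisfies \eqref{eq:hirota}. Its degrees are multiples of $3$, because all orders are. It satisfies (b) of Theorem \ref{thm:unique} by Lemma \ref{lem:bound}.

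For (c) put $\bu=0$. A broken line for $\vartheta_1$ that bends outside the triangle cannot enter it afterwards, since $\max_i\phi_i$ no longer decreases along it. One that enters through the $i$-th side continues with $z^{v_i}$ or $z^{v_{i+1}}$. So inside the triangle $\vartheta_1=z^{v_1}+z^{v_2}+z^{v_3}$, and $\Tr\vartheta_1^3=6\cos(\hbar/2)$. At infinity the same trace is $3c'_{2,1}$, which gives (c).

By Theorem \ref{thm:unique} we have $c'_{p,q}=c_{p,q}$. For a blow-up, substitute $\bu\mapsto\bu+\sum_j\ell(s_j)$ on both sides and use Proposition \ref{prop:blowup}.
\end{proof}

\section{Example calculations}

\begin{expl}
Let $X=\PP^2$ and $\hbar=0$. Up to its linear term, $F_1=2u_1u_2+u_1^3/6$. Put $a_j=\partial_1^{j-1}\partial_{7-j}F_2$. Equation \eqref{eq:hirota} gives
\begin{gather*}
\partial_2\partial_4F_2=a_2+2,\qquad\partial_3^2F_2=a_2+4,\\
\partial_1\partial_2\partial_3F_2=\partial_2^3F_2=a_3+2,\qquad\partial_1^2\partial_2^2F_2=a_4+1.
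\end{gather*}
The coefficients of $s^3$ and $s^4$ in (b) are five linear equations for $a_2,\ldots,a_6$, with solution $a_j=7-j$. From $pN_{p,q}=q\,\partial_p\partial_qF_2$ we get
\[ N_{1,5}=25,\quad N_{2,4}=14,\quad N_{3,3}=9,\quad N_{4,2}=\tfrac72,\quad N_{5,1}=1. \]
These are the numbers found in \cite{Gra} by counting broken lines.
\end{expl}

For a class $\beta$ on a surface with $e=D\cdot\beta\geq1$, let $G(\beta)$ be $\ell_1^{e-2}$ times the coefficient of $t^\beta$ in $\partial_1^eF$. This is a $\bq$-refined count of curves through $e-1$ points of $D$. Let $C$ and $C'$ be the exceptional classes of two further blow-ups on $D$, and put $b=\bq+\bq^{-1}$.

\begin{cor}\label{cor:rec}
For $e\geq5$ we have
\begin{align*}
G(\beta)={}&(b+5)\,G(\beta-2C)+3(b+1)\,G(\beta-3C)-4(b+2)\,G(\beta-2C-2C')\\
&+\frac12\sum_{\substack{\beta_1+\beta_2=\beta\\ D\cdot\beta_i\geq2}}\binom{e-4}{D\cdot\beta_1-2}G(\beta_1)G(\beta_2).
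\end{align*}
\end{cor}

\begin{proof}
The coefficient of $x^2y^2$ in \eqref{eq:hirota} is $\partial_2^2F=\partial_1\partial_3F+\frac12(\partial_1^2F)^2$. Write $\sum E_js^j=\exp(\sum\ell_ks^k\partial_k)$. By Proposition \ref{prop:blowup}, $G(\beta-jC)$ is the coefficient of $t^\beta$ in $\ell_1^{-2}E_1^{e-j}E_jF$, and similarly for two blow-ups. Newton's identities give $\ell_1\partial_1=E_1$ and
\[ \ell_1\partial_2=2\cos(\hbar/2)(E_1^2-2E_2),\qquad\ell_1\partial_3=(b+1)(E_1^3-3E_1E_2+3E_3). \]
Substitute these, apply $E_1^{e-4}$, and use $4\cos^2(\hbar/2)=b+2$.
\end{proof}

\begin{expl}
We have $G(L)=1$ and $G(\beta-C)=G(\beta)$. The numbers $G$ are invariant under Cremona transformations, and they vanish for classes of positive degree with a negative multiplicity. Corollary \ref{cor:rec} then gives
\begin{align*}
G(3L)&=(b+5)+5=b+10,\\
G(4L-2C)&=(b+6)\,G(3L)-4(b+2)+16=b^2+12b+68,\\
G(4L)&=(b+5)\,G(4L-2C)+3(b+1)-4b\,G(3L)+35\\
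&=\bq^3+13\bq^2+94\bq+404+94\bq^{-1}+13\bq^{-2}+\bq^{-3}.
\end{align*}
The first and last are the Block-G\"ottsche polynomials of rational cubics and quartics \cite{BG}; compare also the BPS polynomials of \cite{AB}. At $\bq=1$ they give the Kontsevich numbers $12$ and $620$, and at $\bq=-1$ the Welschinger numbers $8$ and $240$.
\end{expl}

\end{document}
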